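\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\title{\bf A short proof of singularity for subquadratic elliptic systems in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beck proved that for every $p\in(1,2)$ the discontinuous map $x/|x|$ solves a planar system $\diverg a(u,Du)=0$ with the standard $p$-growth, ellipticity and continuity properties. We give a short, self-contained proof based on different coefficients. They are of the form $|z|^{p-2}z+|z|^{p-1}E(u)$ for $|z|\geq1$, with $\sup|E|<1$, and their ellipticity follows from the triangle inequality.
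\end{abstract}

\section{Introduction}

This note is concerned with discontinuous weak solutions $u\in W^{1,p}(B,\R^2)$ of elliptic systems
\begin{equation}\label{system}
\diverg a(u,Du)=0\qquad\text{in }B,
\end{equation}
where $B$ is the unit disc in $\R^2$ and the coefficients have $p$-growth for some $p\in(1,2)$.

Let us first recall the background. In dimensions $n\geq3$, discontinuous solutions of elliptic systems have been known since the examples of De Giorgi \cite{DG} and of Giusti and Miranda \cite{GM}. In the plane, higher integrability of the gradient and Sobolev's embedding exclude them if $p\geq2$, and also if $p$ is close enough to $2$ in terms of the structure constants; see \cite[Theorem~1.2]{Beck}. Campanato \cite{Cam82} asked what happens for the remaining exponents, and Beck \cite{Beck} answered this question with a counterexample. Other planar singularities arise from right-hand sides of critical growth \cite{Fre,Pet} or, at the level of the gradient, from polyconvex integrands \cite{GT}, but these lie outside the class considered here.

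The structure conditions of \cite{Beck}, for coefficients $a\colon\R^2\times\R^{2\times2}\to\R^{2\times2}$ that do not depend on $x$, read
\begin{equation}\label{GV}
\left\{\quad\begin{array}{l}
z\mapsto a(v,z)\text{ is of class }C^1,\\[0.1cm]
|a(v,z)|+|D_za(v,z)|\,(1+|z|)\leq L\,(1+|z|)^{p-1},\\[0.1cm]
D_za(v,z)\lambda\cdot\lambda\geq\nu\,(1+|z|)^{p-2}|\lambda|^2,\\[0.1cm]
|a(v,z)-a(\bar v,z)|\leq L\,(1+|z|)^{p-1}\min\{1,|v-\bar v|^\alpha\}
\end{array}\right.
\end{equation}
for all $v,\bar v\in\R^2$ and $z,\lambda\in\R^{2\times2}$. Our purpose is a simpler proof of the main result of that paper.

\begin{theorem}[{Beck \cite[Theorem~1.3]{Beck}}]\label{main}
For each $p\in(1,2)$ there are constants $L\geq\nu>0$ and coefficients $a$, satisfying \eqref{GV} for every $\alpha\in(0,1]$, such that the map $u(x)=x/|x|$ belongs to $W^{1,p}(B,\R^2)\cap L^\infty(B,\R^2)$ and is a weak solution of \eqref{system}.
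\end{theorem}

The only earlier proof known to us is the one in \cite[Section~3]{Beck}. It takes a bilinear form $A(v)$ on $\R^{2\times2}$ modelled on \cite{GM} and uses the coefficients
\[
\big(g(|z|^2)+m_g\,A(v)(z,z)\big)^{\frac{p-2}{2}}A(v)z,
\]
where $g$ is a cut-off function and $m_g$ is a large constant. Ellipticity is derived from an estimate for the Hessian of an associated integrand, in which $m_g$ has to absorb the derivatives of $g$. The equation is then deduced from the Euler--Lagrange system of that integrand.

We instead keep the $p$-Laplace field $|z|^{p-2}z$ and add to it the term $|z|^{p-1}E$, where $E$ is a single $2\times2$ matrix. The derivative of the first term has least eigenvalue $(p-1)|z|^{p-2}$, while the derivative of the second has norm $(p-1)|z|^{p-2}|E|$. Hence the sum is elliptic whenever $|E|<1$. Such a term can turn the flux into any direction that makes an acute angle with $Du$, and for $u=x/|x|$ one of these directions gives a divergence-free field. No bilinear form, auxiliary functional or absorption argument is needed. Moreover, the coefficients are affine in $E$, so that their continuity in $v$ is immediate. We check \eqref{GV} in Section~\ref{sec-coeff} and the equation in Section~\ref{sec-ex}.

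Several ingredients are borrowed. The singular map and, up to a constant factor, its flux are those of \cite{Beck}. Fitting coefficients to a given gradient and a given divergence-free field is the approach taken for linear systems by Sou\v{c}ek \cite{Sou} and by John, Mal\'y and Star\'a \cite{JMS}. Viewing an elliptic operator as the identity plus a contraction is familiar from the work of Campanato \cite{Cam94} and Koshelev \cite{Kos}. The function $\rho$ below is, up to an additive constant, Huber's regularization of the modulus \cite{Hub}.

Finally, we fix the notation. Matrices carry the Euclidean product $z\cdot\lambda=\sum_{i,j}z_{ij}\lambda_{ij}$ and the corresponding norm, and $|D_za|$ is the operator norm (another choice only changes $L$). For $v,w\in\R^2$ we write $v\otimes w=(v_iw_j)_{i,j}$ and $v^\perp=(-v_2,v_1)$.

\section{A class of elliptic coefficients}\label{sec-coeff}

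For $z\in\R^{2\times2}$ we set
\[
\rho(z):=\begin{cases}\frac12(1+|z|^2)&\text{if }|z|\leq1,\\[0.05cm] |z|&\text{if }|z|\geq1.\end{cases}
\]
This function is of class $C^1$, with $D\rho(z)=z/\max\{1,|z|\}$, and it satisfies
\begin{equation}\label{rho}
|D\rho(z)|\leq1,\qquad |z|\leq\rho(z)\leq1+|z|\leq3\rho(z).
\end{equation}

\begin{proposition}\label{prop-coeff}
Let $p\in(1,2)$, and let $E\colon\R^2\to\R^{2\times2}$ be Lipschitz continuous with $|E|\leq k<1$. Then
\begin{equation}\label{coeff}
a(v,z):=\rho(z)^{p-2}z+\rho(z)^{p-1}E(v)
\end{equation}
satisfies \eqref{GV} for every $\alpha\in(0,1]$, with $\nu=(p-1)(1-k)$ and $L=\max\{8,\Lip E\}$.
\end{proposition}

\begin{proof}
Since $\rho$ is positive and of class $C^1$, the map $a(v,\cdot)$ is of class $C^1$, and
\[
D_za(v,z)\lambda=\rho^{p-2}\big(\lambda+(D\rho\cdot\lambda)\,W\big),
\qquad W:=(p-1)E(v)-(2-p)\frac z\rho .
\]
The triangle inequality gives $|W|\leq(p-1)k+(2-p)=1-\nu$. With \eqref{rho} we obtain
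\[
D_za\,\lambda\cdot\lambda\geq\nu\rho^{p-2}|\lambda|^2\geq\nu(1+|z|)^{p-2}|\lambda|^2,
\qquad
|D_za|\leq2\rho^{p-2}\leq6(1+|z|)^{p-2},
\]
and also $|a|\leq2\rho^{p-1}\leq2(1+|z|)^{p-1}$. Lastly,
\[
|a(v,z)-a(\bar v,z)|=\rho^{p-1}|E(v)-E(\bar v)|\leq L(1+|z|)^{p-1}\min\{1,|v-\bar v|\},
\]
and $\min\{1,t\}\leq\min\{1,t^\alpha\}$ for $t\geq0$.
\end{proof}

\section{A system with a discontinuous solution}\label{sec-ex}

We put $q:=2-p\in(0,1)$ and choose
\begin{equation}\label{E}
E(v):=\frac{2}{1+|v|^4}\;\frac{q\,v\otimes v-v^\perp\otimes v^\perp}{1+q^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: The structure conditions.} The map $E$ is smooth and its derivative tends to zero at infinity, so it is Lipschitz continuous. The matrices $v\otimes v$ and $v^\perp\otimes v^\perp$ are orthogonal to each other and have norm $|v|^2$. As $2|v|^2\leq1+|v|^4$, we get $|E|\leq k:=(1+q^2)^{-1/2}<1$. Hence the coefficients \eqref{coeff} satisfy \eqref{GV} by Proposition~\ref{prop-coeff}.

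\emph{Step 2: The equation.} In polar coordinates we have $u=e:=(\cos\theta,\sin\theta)$. With $P:=e\otimes e$ and $Q:=e^\perp\otimes e^\perp$, this gives $Du=Q/r$ for $r>0$. Since $u$ is bounded and smooth off the origin, and since $1/r\in L^p(B)$, we have $u\in W^{1,p}\cap L^\infty$. In $B$ we have $|Du|=1/r>1$, so $\rho(Du)=1/r$ and
\begin{equation}\label{flux}
a(u,Du)=r^{1-p}\Big(Q+\frac{qP-Q}{1+q^2}\Big)=\frac{q}{1+q^2}\;r^{q-1}(P+qQ).
\end{equation}
Let $\varphi\in C_c^\infty(B,\R^2)$. Integrating by parts in $\theta$, with $\partial_\theta e^\perp=-e$, we find
\begin{align*}
\int_Br^{q-1}(P+qQ)\cdot D\varphi\,dx
&=\int_0^1\!\!\int_0^{2\pi}\big(r^q\,e\cdot\partial_r\varphi+q\,r^{q-1}e^\perp\cdot\partial_\theta\varphi\big)\,d\theta\,dr\\
&=\int_0^{2\pi}\!\!\int_0^1\partial_r\big(r^q\,e\cdot\varphi\big)\,dr\,d\theta=0 .
\end{align*}
Here $q>0$ ensures that the integrals converge absolutely and that there is no boundary term at $r=0$. Thus $\int_Ba(u,Du)\cdot D\varphi\,dx=0$. By \eqref{flux} we have $a(u,Du)\in L^{p/(p-1)}$, so this identity extends by density to all $\varphi\in W^{1,p}_0(B,\R^2)$.
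\end{proof}

The following remarks are not part of the proof. The first two recover further features of the construction in \cite{Beck}, and the third explains why $\rho$ is defined piecewise.

\begin{remark}[Smooth coefficients]\label{rem-smooth}
Let $\eta$ be the standard mollifier on $(-1,1)$, let $h:=|\cdot|*\eta$, and replace $\rho(z)$ by $h(|z|)$. Since $h$ is even and $h''=2\eta$ is analytic near $0$, the new $\rho$ is smooth. It is positive, equals $|z|$ for $|z|\geq1$, and satisfies \eqref{rho} with another constant in place of $3$. Only the value of $L$ changes in the proof, and Theorem~\ref{main} holds with $a\in C^\infty(\R^2\times\R^{2\times2},\R^{2\times2})$.
\end{remark}

\begin{remark}[Variational integrals]
Beck also shows that $x/|x|$ is the unique minimizer, for its boundary values, of a convex functional with $p$-growth whose integrand is discontinuous in $x$ \cite[Propositions~3.1 and~3.2]{Beck}. Although \eqref{coeff} is not a gradient in $z$, the same matrix $E$ yields such a functional. With $\rho$ as in Remark~\ref{rem-smooth}, put
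\[
f(x,z):=H^p,\qquad H:=\rho(z)+E(x/|x|)\cdot z .
\]
Thus $H$ is a regularized Randers norm \cite{Ran}, with $(1-k)\rho\leq H\leq2\rho$, and
\[
D_{zz}f(\lambda,\lambda)=pH^{p-1}D^2\rho(\lambda,\lambda)+p(p-1)H^{p-2}\big((D\rho+E)\cdot\lambda\big)^2 .
\]
Both terms are nonnegative. For $\lambda\neq0$ the first vanishes only if $|z|\geq1$ and $\lambda\in\R z$, and then the second is positive because $|E|<1$. By compactness for $|z|\leq1$ and homogeneity for $|z|\geq1$, the form is therefore comparable to $(1+|z|)^{p-2}|\lambda|^2$, uniformly in $x\neq0$. Finally, $D_zf(x,Du)=p\,(q^2/(1+q^2))^{p-1}a(u,Du)$ is divergence-free. By strict convexity, $u$ is the unique minimizer of $\int_Bf(x,Dw)\,dx$ in $u+W^{1,p}_0(B,\R^2)$. We make no claim about the question, left open in \cite{Beck}, of discontinuous minimizers for regular integrands $f(x,u,z)$.
\end{remark}

\begin{remark}[Analytic coefficients are impossible]
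Theorem~\ref{main} cannot hold with $a$ real analytic on $\R^2\times\R^{2\times2}$. Otherwise the functions
\[
F(t):=\int_0^{2\pi}a(e,tQ)\cdot P\,d\theta,\qquad G(t):=\int_0^{2\pi}a(e,tQ)\cdot Q\,d\theta
\]
would be analytic on $\R$. Testing \eqref{system} with $\psi(r)e$, where $\psi\in C_c^\infty(0,1)$, gives $G(1/r)=\frac{d}{dr}\big(rF(1/r)\big)$. This means that $G(t)=F(t)-tF'(t)$ for $t>1$, and hence for all $t$. It follows that $G'(0)=0$, whereas ellipticity requires $G'(0)\geq2\pi\nu$.
\end{remark}

\end{document}
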